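\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\dpi}{\mathrm{d}\pi_\lambda}
\newcommand{\dpic}{\mathrm{d}\pi_\lambda^{\mathbb C}}
\newcommand{\drho}{\mathrm{d}\rho_\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
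\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of the Fock model and the Segal--Bargmann transform for scalar type unitary highest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a Hermitian Lie group of tube type. M\"ollers realized each scalar type unitary highest weight representation of its universal cover on a Fock space of holomorphic functions on a nilpotent $K_\CC$-orbit, and found a unitary Segal--Bargmann transform from the Schr\"odinger model onto this space. We give a short proof of his result for the whole Wallach set.

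The transform sends exponential functions to exponential functions, and the two families have the same Gram matrix. This proves unitarity without representation theory. The Lie algebra action is then read off from the same exponentials. All integrals are evaluated by Gindikin's formula. No differential equation for the $K$-Bessel weight and no integration by parts is needed.
\end{abstract}

\section*{Introduction}

The scalar type unitary highest weight representations $\pi_\lambda$ of a Hermitian Lie group of tube type are indexed by the Wallach set $\cW$. Rossi--Vergne \cite{RV76} realized them on spaces $L^2(\cO_\lambda,\mu_\lambda)$, where $\cO_\lambda$ is a symmetric cone or one of its boundary orbits. This is the Schr\"odinger model. For the metaplectic representation, Bargmann's integral transform \cite{Bar61} leads from the Schr\"odinger model to a Hilbert space of entire functions. Hilgert--Kobayashi--M\"ollers--{\O}rsted \cite{HKMO12} found the analogue of this space and of this transform for the minimal orbit, and M\"ollers \cite{Moe13} found them for all $\lambda\in\cW$. The main result of \cite{Moe13} consists of its Theorems A, B and C. We restate them below and prove them with no restriction on the group or on $\lambda$.

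The proof in \cite{Moe13} first builds a unitary representation on the Fock space by means of differential equations for Bessel functions. Unitarity of the transform comes last, from Schur's Lemma. We reverse this order. Unitarity of the transform reduces to an identity between determinants, and once it is known the representation on the Fock space comes with it.

To state the results, write $G$ as the identity component of the conformal group of a simple Euclidean Jordan algebra $V$. Let $\fg=\fk+\fp$ be a Cartan decomposition with maximal compact subgroup $K$, and let $\widetilde K\subseteq\widetilde G$ be the universal covers. A Cayley type transform $C$ of $\fg_\CC$ identifies the complexification $\cX_\lambda\subseteq V_\CC$ of $\cO_\lambda$ with a nilpotent $K_\CC$-orbit $\cO_k^{K_\CC}\subseteq\fp_\CC$. Full definitions are given in Sections \ref{sec:prelim} and \ref{sec:bessel}.

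\subsection*{The Fock space}

The orbit $\cX_\lambda$ carries a measure $\omega_\lambda\td\nu_\lambda$ whose density $\omega_\lambda$ is a $K$-Bessel function. The Fock space $\cF_\lambda$ is the completion of the space $\cP(\cX_\lambda)$ of polynomial functions on $\cX_\lambda$ for the corresponding $L^2$-norm, scaled so that $\|1\|=1$. Let $\cI_\lambda$ be the $I$-Bessel function of $V$.

\begin{thmalph}[see Theorem \ref{thm:fock}]\label{thm:A}
Let $\lambda\in\cW$. Then $\cF_\lambda$ is a Hilbert space of holomorphic functions on $\cX_\lambda$. It consists exactly of those restrictions of entire functions on $V_\CC$ which are square integrable for $\omega_\lambda\td\nu_\lambda$, and its reproducing kernel is $\cI_\lambda(\frac z2,\frac w2)$.
\end{thmalph}

\subsection*{The action on the Fock space}

In the Schr\"odinger model $\fg$ acts by differential operators with polynomial coefficients. Let $\dpic$ be their holomorphic extension and put $\drho=\dpic\circ C$.

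\begin{thmalph}[see Theorem \ref{thm:rep} \& Proposition \ref{prop:ass}]\label{thm:B}
Let $\lambda\in\cW$. Then $(\drho,\cP(\cX_\lambda))$ is an irreducible $(\fg,\widetilde K)$-module, and $\fg$ acts by operators which are skew-symmetric for the inner product of $\cF_\lambda$. The module integrates to an irreducible unitary representation $(\rho_\lambda,\cF_\lambda)$ of $\widetilde G$, whose associated variety is $\Ass(\rho_\lambda)=\overline{\cO_k^{K_\CC}}$.
\end{thmalph}

\subsection*{The Segal--Bargmann transform}

\begin{thmalph}[see Theorems \ref{thm:unitary} \& \ref{thm:rep}]\label{thm:C}
Let $\lambda\in\cW$. The integral
\[
 \BB_\lambda\psi(z)=e^{-\frac12\tr(z)}\int_{\cO_\lambda}\cI_\lambda(z,x)e^{-\tr(x)}\psi(x)\td\mu_\lambda(x),\qquad z\in\cX_\lambda,
\]
converges for all $\psi\in L^2(\cO_\lambda,\mu_\lambda)$. It defines a unitary operator from $L^2(\cO_\lambda,\mu_\lambda)$ onto $\cF_\lambda$, and $\BB_\lambda\pi_\lambda(g)=\rho_\lambda(g)\BB_\lambda$ for all $g\in\widetilde G$.
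\end{thmalph}

The idea of the proof is visible for $V=\RR$. There $\BB_\lambda$ maps
\[
 (1+w)^{-\lambda}\exp\Big(-\frac{1-w}{1+w}\,x\Big)\qquad\text{to}\qquad e^{zw/2},\qquad 0<w<1.
\]
On both sides, the functions with parameters $v$ and $w$ have inner product $(1-vw)^{-\lambda}$. The same computation works in every rank and at the discrete Wallach points.

The kernel of the unitary inversion operator \cite[Theorem D]{Moe13} also follows (Corollary \ref{cor:inv}). We do not discuss the applications to Whittaker vectors and branching laws in \cite{Moe13}.

\subsection*{Relation to earlier work}

Our inputs are textbook facts on symmetric cones \cite{FK94} and the Schr\"odinger model, which occurs in the statements themselves. Both are also inputs of \cite{Moe13}, and we use no result of that paper. The following steps of its proof disappear:
\begin{itemize}
\item the auxiliary representation of $\fg_\CC$, viewed as a real Lie algebra, on $C^\infty(\cX_\lambda)$, and the integration by parts on $\cX_\lambda$ derived from it;
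\item the radial parts of the Bessel operators, and the differential equations for the $I$- and $K$-Bessel functions and for $\omega_\lambda$;
\item Clerc's formula \cite{Cle88} for the $K$-Bessel function on boundary orbits, and the estimate of $\cI_\lambda$ through hypergeometric asymptotics;
\item the Bessel--Fischer inner product, and the separate proofs that the Fock module is irreducible, unitary and integrable;
\item Joseph's theorem \cite{Jos92} on associated varieties.
\end{itemize}

Several computations that remain are known, although we prove them in full. The norms of polynomials are computed as in \cite[Sections 3.3 \& 4.1]{Moe13}. Engli\v{s}--Upmeier \cite{EU19} treat general radial measures in the same way. The Laplace transform of the Bessel series goes back to Herz \cite{Her55}; see also \cite[Chapter XV.2]{FK94} and \cite[Section 3.1]{Moe13}. The series summed in Proposition \ref{prop:gram} is the Faraut--Kor\'anyi expansion \cite{FK90}.

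Testing an integral transform on coherent states is a classical device \cite{Bar61}. For the coherent states of $\mathfrak{sl}(2,\RR)$ see \cite{BG71,BVM96}, and for those of the symplectic groups see \cite{DQ84}. Our exponentials on $\cO_\lambda$ occur in generating functions for Laguerre functions \cite{FK94,FOO22}. The computation behind \eqref{eq:coherent} appears in \cite[Section 5.2]{Moe13}, where it is combined with the unitarity of $\BB_\lambda$ to reach the bounded domain model. The view of $\BB_\lambda$ as a quantized Cayley transform, factored through the inversion, is that of \cite{HKMO12} and \cite[Section 8]{Kob13}. The contribution of this paper is to show that these computations alone prove Theorems \ref{thm:A}--\ref{thm:C}.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} states the facts we quote. Section \ref{sec:bessel} evaluates one integral for each of the two Bessel functions. Theorem \ref{thm:A} is proved in Section \ref{sec:fock}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:sb}. Section \ref{sec:inv} treats the inversion operator.

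\medskip
\noindent\textbf{Notation:} $\NN=\{1,2,\ldots\}$. Hermitian inner products are linear in the first argument. Haar measures of compact groups have mass one.

\section{Preliminaries}\label{sec:prelim}

We keep the normalizations of \cite{FK94} and \cite{Moe13}.

\subsection{Jordan algebras and orbits}

Let $V$ be a simple Euclidean Jordan algebra with unit $e$, dimension $n$, rank $r$ and Peirce constant $d$, so that $\frac nr=1+(r-1)\frac d2$. We write $\tr$ and $\Delta$ for its trace and determinant, $L(x)$ for multiplication by $x$, and $P(x)=2L(x)^2-L(x^2)$. The form $(x|y)=\tr(xy)$ is extended bilinearly to $V_\CC$. It defines gradients $\nabla$, transposes $T^\#$ and the norm $|z|=(z|\bar z)^{1/2}$. Let $\Omega$ be the symmetric cone. Let $L$ and $L_\CC$ be the identity components of the structure groups of $V$ and $V_\CC$, and let $K^L\subseteq L$ and $U\subseteq L_\CC$ be the subgroups preserving the norm.

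If $y\in\Omega$ has smallest eigenvalue $\delta$, then
\begin{equation}\label{eq:cone}
 (x|y)\geq\delta\tr(x)\geq\delta|x|,\qquad x\in\overline\Omega.
\end{equation}
We have $P(y)y^{-1}=y$ and $P(y)P(y^{-1})=\mathrm{id}$, and
\begin{equation}\label{eq:grad}
 \nabla_y\Delta(y)=\Delta(y)y^{-1},\qquad \nabla_y(z|y^{-1})=-P(y^{-1})z
\end{equation}
(see \cite[Chapters II.3 \& III.4]{FK94}). We also need Hua's identity
\begin{equation}\label{eq:hua}
 \Delta(a)\Delta(b)\Delta(a^{-1}-b^{-1})=\Delta(b-a),\qquad a,b\in\Omega.
\end{equation}
For $a=e$ it follows by diagonalizing $b$. This case suffices, since replacing $(a,b)$ by $(ga,gb)$ with $g\in L$ multiplies both sides by $\Delta(ge)$.

Throughout, $\lambda$ is a fixed point of the \emph{Wallach set}
\[
 \cW=\{0,\tfrac d2,\ldots,(r-1)\tfrac d2\}\cup((r-1)\tfrac d2,\infty).
\]
If $\lambda>(r-1)\frac d2$ put $k=r$. Otherwise define $k\in\{0,\ldots,r-1\}$ by $\lambda=k\frac d2$. For an idempotent $e_k$ of rank $k$ let
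\[
 \cO_\lambda=L\cdot e_k,\qquad \cX_\lambda=L_\CC\cdot e_k.
\]
The orbit $\cO_\lambda$ consists of the elements of rank $k$ in $\overline\Omega$. The orbit $\cX_\lambda$ is stable under $\CC^\times$. Its elements have the form $ux^{1/2}$ with $u\in U$ and $x\in\cO_\lambda$, and $x$ is unique up to $K^L$ (see \cite[Proposition X.3.2]{FK94}).

\subsection{Polynomials and Riesz measures}

The holomorphic polynomials on $V_\CC$ carry the $U$-invariant Fischer inner product $[p,q]=p(\nabla_z)\overline{q(\bar z)}|_{z=0}$. By the Hua--Kostant--Schmid theorem \cite[Theorem XI.2.4]{FK94} they form the orthogonal sum of $L_\CC$-stable subspaces $\cP_\m$, indexed by partitions $\m=(m_1\geq\ldots\geq m_r\geq0)$. These subspaces are irreducible and pairwise inequivalent under $U$. The elements of $\cP_\m$ are homogeneous of degree $|\m|=\sum m_j$. Let $d_\m$ be the dimension of $\cP_\m$ and $K^\m(z,w)$ its reproducing kernel. By \cite[Propositions XI.1.1, XI.3.3 \& XI.4.1]{FK94},
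\begin{gather}
 \sum_{|\m|=j}K^\m(z,w)=\frac{(z|\bar w)^j}{j!},\label{eq:exp}\\
 K^\m(x,x)=K^\m(x^2,e)\quad(x\in V),\qquad K^\m(e,e)=\frac{d_\m}{(\frac nr)_\m}.\label{eq:diag}
\end{gather}
Here $(s)_\m=\prod_{j=1}^r(s-(j-1)\frac d2)_{m_j}$ with $(a)_l=a(a+1)\cdots(a+l-1)$. Let $M$ be the set of partitions with at most $k$ non-zero parts. Then $(\lambda)_\m>0$ for $\m\in M$ and $(\lambda)_\m=0$ for $\m\notin M$.

The \emph{Riesz measure} $\mu_\lambda$ is the positive measure on $\cO_\lambda$ with Laplace transform $2^{r\lambda}\Delta(y)^{-\lambda}$ (see \cite[Chapters VII.2 \& VII.3]{FK94}). It is quasi-invariant under $L$. For the parameter $\frac nr$ it equals $2^n\Gamma_\Omega(\frac nr)^{-1}\td x$ on $\Omega$, where $\Gamma_\Omega(\frac nr)=\int_\Omega e^{-\tr(x)}\td x$. \emph{Gindikin's formula} states that
\begin{equation}\label{eq:gindikin}
 \int_{\cO_\lambda}p(x)e^{-(x|y)}\td\mu_\lambda(x)=2^{r\lambda}(\lambda)_\m\Delta(y)^{-\lambda}p(y^{-1}),\qquad p\in\cP_\m,\ y\in\Omega.
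\end{equation}
For $k=r$ this is \cite[Lemma XI.2.3]{FK94}. It persists at the discrete points. Indeed, the left side equals $2^{r\lambda}p(-\nabla_y)\Delta(y)^{-\lambda}$, so both sides are $2^{r\lambda}\Delta(y)^{-\lambda}$ times a polynomial in $\lambda$. From here on we need not distinguish discrete from continuous parameters.

\begin{lemma}\label{lem:vanish}
If $\m\notin M$, then all elements of $\cP_\m$ vanish on $\cX_\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:diag} and \eqref{eq:gindikin} the non-negative function $K^\m(x^{1/2},x^{1/2})e^{-\tr(x)}$ has $\mu_\lambda$-integral zero. So the elements of $\cP_\m$ have a common zero in $\cO_\lambda$. The set of their common zeros is $L_\CC$-stable.
\end{proof}

For $y\in\Omega$ we write $\psi_y(x)=e^{-(x|y)}$.

\begin{lemma}\label{lem:unique}
Suppose that $\psi\psi_y$ is $\mu_\lambda$-integrable for all $y\in\Omega$, as it is when $\psi\in L^2(\cO_\lambda,\mu_\lambda)$. If $\int\psi\psi_y\td\mu_\lambda=0$ for all $y$ in a non-empty open subset of $\Omega$, then $\psi=0$ almost everywhere.
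\end{lemma}

\begin{proof}
The integral is holomorphic in $y\in\Omega+iV$ and hence vanishes there. On $e+iV$ it is the Fourier transform of the finite measure $\psi\psi_e\td\mu_\lambda$.
\end{proof}

\subsection{The conformal Lie algebra and the Cayley type transform}

Let $\fl$ be the Lie algebra of $L$. The Lie algebra $\fg$ consists of the triples $(u,T,v)\in V\times\fl\times V$ with the bracket
\[
 [(u,T,v),(u',T',v')]=\big(Tu'-T'u,\ [T,T']+2u\Box v'-2u'\Box v,\ T'^\#v-T^\#v'\big),
\]
where $u\Box v=L(uv)+[L(u),L(v)]$ (see \cite[Chapter X.5]{FK94}). The subalgebra $\fk$ consists of the triples $(a,D,-a)$ with $D$ a derivation of $V$. Further $\fp_\CC=\fp^++\fp^-$ with $\fp^\pm=\{(a,\pm2iL(a),a):a\in V_\CC\}$.

Put $E_a=(a,0,0)$, $H_a=(0,2L(a),0)$ and $F_a=(0,0,a)$. The elements $E_a$ and $F_a$, $a\in V$, generate $\fg$. The Killing form pairs $(u,T,v)$ with $F_z$ to a fixed non-zero multiple of $(u|z)$. The \emph{Cayley type transform} is
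\[
 C=e^{-\frac i2\ad E_e}\,e^{-i\ad F_e}.
\]
The elements $E_e,H_e,F_e$ span a copy of $\mathfrak{sl}_2$. It commutes with the derivations and acts on each triple $E_a,H_a,F_a$ as in its adjoint representation. On such a triple, $C$ is therefore conjugation by the matrix
\[
 \begin{pmatrix}\frac12&-\frac i2\\-i&1\end{pmatrix}
 =\begin{pmatrix}1&\frac i2\\0&1\end{pmatrix}\begin{pmatrix}0&-i\\-i&0\end{pmatrix}\begin{pmatrix}1&i\\0&1\end{pmatrix}.
\]
The right side shows that
\begin{equation}\label{eq:factor}
 C=e^{\frac i2\ad E_e}\circ\sigma\circ e^{i\ad E_e},
\end{equation}
where $\sigma$ is an automorphism of $\fg_\CC$ which interchanges $E_a$ and $F_a$ for all $a$. The left side gives
\begin{equation}\label{eq:cayley}
 C(a,-2iL(a),a)=E_a,\quad C(a,D,-a)=(0,D+2iL(a),0),\quad C(a,2iL(a),a)=4F_a.
\end{equation}
The Kostant--Sekiguchi partner of $G\cdot E_{e_k}$ is $\cO_k^{K_\CC}=K_\CC\cdot\frac12(e_k,2iL(e_k),e_k)$. By \eqref{eq:cayley} we have $C(\fk_\CC)=\fl_\CC$ and
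\begin{equation}\label{eq:orbit}
 C(\cO_k^{K_\CC})=\{F_z:z\in\cX_\lambda\}.
\end{equation}

\subsection{The Schr\"odinger model and its complexification}

The \emph{Bessel operator} $\cB_\lambda$ is the vector-valued second order differential operator in $x$ determined by
\begin{equation}\label{eq:symbol}
 \cB_\lambda e^{(x|y)}=(P(y)x+\lambda y)e^{(x|y)},\qquad y\in V.
\end{equation}
We use the Schr\"odinger model in the following form. See \cite{RV76} for the representation, \cite[Theorem 1.12 \& Proposition 2.14]{HKM14} for the operators, and \cite[Proposition XIII.3.2]{FK94} for the $\widetilde K$-finite vectors.

\begin{theorem}[Schr\"odinger model]\label{thm:schr}
The differential operators
\[
 \dpi(u,T,v)=i(u|x)+\Big((T^\#x|\nabla_x)+\frac{r\lambda}{2n}\Tr T\Big)+i(v|\cB_\lambda)
\]
are tangential to $\cO_\lambda$ and form a representation of $\fg$ on $C^\infty(\cO_\lambda)$. The subspace $W^\lambda=\{p\psi_e|_{\cO_\lambda}:p\text{ a polynomial}\}$ is an irreducible $(\fg,\widetilde K)$-module. It is the module of $\widetilde K$-finite vectors of an irreducible unitary representation $\pi_\lambda$ of $\widetilde G$ on $L^2(\cO_\lambda,\mu_\lambda)$.
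\end{theorem}

We extend $\dpi$ linearly to $\fg_\CC$. Let $\cE_\lambda$ be the space of restrictions to $\cX_\lambda$ of entire functions on $V_\CC$. If an entire function $f$ vanishes on $\cO_\lambda$, then $g\mapsto f(ge_k)$ vanishes on the real form $L$ of the connected group $L_\CC$, so $f$ vanishes on $\cX_\lambda$. Thus $\cE_\lambda$ embeds into $C^\infty(\cO_\lambda)$. It is a subrepresentation, on which $\fg_\CC$ acts by the above formula read in the complex variable $z$. This action is $\dpic$. Both $\dpic$ and $\drho=\dpic\circ C$ preserve $\cP(\cX_\lambda)$.

For a function $f$ and a differential operator $A$ one has $e^fAe^{-f}=\sum_j(\ad f)^jA/j!$, and the sum is finite. Taking $f=-t\tr=\dpi(itE_e)$ gives
\begin{equation}\label{eq:conj}
 e^{-t\tr}\circ\dpi(X)=\dpi(e^{it\ad E_e}X)\circ e^{-t\tr},\qquad X\in\fg_\CC,\ t\in\RR,
\end{equation}
and likewise for $\dpic$.

\section{Two Bessel integrals}\label{sec:bessel}

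In this section we define the two Bessel functions and apply Gindikin's formula to each of them.

\subsection{The $I$-Bessel function}

Put
\[
 \cI_\lambda(z,w)=\sum_{\m\in M}\frac{K^\m(z,w)}{(\lambda)_\m},\qquad z,w\in V_\CC.
\]
Much finer estimates than the next one are known \cite{Nak12}, but we do not need them.

\begin{lemma}\label{lem:bound}
The series converges uniformly on bounded sets. For each $\varepsilon>0$ there is a constant $A_\varepsilon$ such that
\[
 \sum_\m|K^\m(z,w)|\leq e^{|z||w|},\qquad\sum_{\m\in M}\frac{|K^\m(z,w)|}{(\lambda)_\m}\leq A_\varepsilon e^{\varepsilon|z||w|}.
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality, used twice, and \eqref{eq:exp} give
\[
 \sum_{|\m|=j}|K^\m(z,w)|\leq\sum_{|\m|=j}K^\m(z,z)^{1/2}K^\m(w,w)^{1/2}\leq\frac{(|z||w|)^j}{j!}.
\]
For $a>0$ the positive numbers $(a)_l\,\varepsilon^l$ tend to infinity with $l$. Applying this to the $k$ factors of $(\lambda)_\m$, we get $(\lambda)_\m^{-1}\leq A_\varepsilon\varepsilon^{|\m|}$ for $\m\in M$. Now sum over $j$.
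\end{proof}

Consider the Hankel type transform
\[
 \cH_\lambda\psi(z)=\int_{\cO_\lambda}\cI_\lambda(z,x)\psi(x)\td\mu_\lambda(x),\qquad z\in\cX_\lambda.
\]
Let $\psi=p\psi_y$ with $p$ a polynomial. By Lemma \ref{lem:bound} and \eqref{eq:cone}, the series under the integral is absolutely bounded by a multiple of $e^{-\delta\tr(x)}$ for some $\delta>0$, locally uniformly in $y\in\Omega$. So we may integrate term by term and differentiate in $y$ under the integral sign.

\begin{lemma}\label{lem:hankel}
For $y\in\Omega$ and $z\in\cX_\lambda$ we have $\cH_\lambda\psi_y(z)=2^{r\lambda}\Delta(y)^{-\lambda}e^{(z|y^{-1})}$.
\end{lemma}

\begin{proof}
The complex conjugate of \eqref{eq:gindikin} for $p=K^\m(\cdot,z)$ gives
\[
 \cH_\lambda\psi_y(z)=2^{r\lambda}\Delta(y)^{-\lambda}\sum_{\m\in M}K^\m(z,y^{-1}).
\]
By Lemma \ref{lem:vanish} we may sum over all $\m$, and \eqref{eq:exp} applies.
\end{proof}

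\subsection{The $K$-Bessel function}

Put $c_\lambda=2^{3r\lambda}\Gamma_\Omega(\frac nr)$ and
\[
 \cK_\lambda(x)=\int_\Omega e^{-\tr(v)-(x|v^{-1})}\Delta(v)^{-\lambda}\td v\in(0,\infty],\qquad x\in\cO_\lambda.
\]
This function is $K^L$-invariant.

\begin{lemma}\label{lem:moments}
The function $\cK_\lambda$ is finite on $\cO_\lambda$, and for every partition $\m$
\[
 \int_{\cO_\lambda}K^\m(x,e)\,\cK_\lambda(\tfrac x4)\td\mu_\lambda(x)=c_\lambda4^{|\m|}(\lambda)_\m d_\m.
\]
\end{lemma}

\begin{proof}
The integrand is non-negative by \eqref{eq:diag}, so we may integrate over $x$ before $v$. Formula \eqref{eq:gindikin} with $y=(4v)^{-1}$ turns the left side into
\[
 2^{3r\lambda}4^{|\m|}(\lambda)_\m\int_\Omega K^\m(v,e)e^{-\tr(v)}\td v.
\]
By \eqref{eq:gindikin} for the parameter $\frac nr$, and by \eqref{eq:diag}, the last integral is $\Gamma_\Omega(\frac nr)d_\m$.

The case $\m=0$ shows that $\cK_\lambda$ is finite almost everywhere. Since $\mu_\lambda$ is quasi-invariant under dilations, some $x_0\in\cO_\lambda$ has $\cK_\lambda(x_0/j)<\infty$ for all $j\in\NN$. Given $x\in\cO_\lambda$, the spectral theorem provides $g\in K^L$ and $j\in\NN$ with $x-gx_0/j\in\overline\Omega$. Then $\cK_\lambda(x)\leq\cK_\lambda(gx_0/j)<\infty$.
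\end{proof}

\section{The Fock space}\label{sec:fock}

In this section we derive Theorem \ref{thm:A} from a Parseval identity for entire functions. The density $\omega_\lambda$ and the measure $\nu_\lambda$ on $\cX_\lambda$ are defined by
\[
 \omega_\lambda(ux^{1/2})=\cK_\lambda(\tfrac x4),\qquad\int_{\cX_\lambda}f\td\nu_\lambda=\int_{\cO_\lambda}\int_Uf(ux^{1/2})\td u\td\mu_\lambda(x).
\]
The Fock norm is $\|f\|^2=c_\lambda^{-1}\int_{\cX_\lambda}|f|^2\omega_\lambda\td\nu_\lambda$. For an entire function $f$ let $f_\m\in\cP_\m$ be the components of its Taylor series at $0$.

\begin{proposition}\label{prop:parseval}
For every entire function $f$ on $V_\CC$ we have, as an identity in $[0,\infty]$,
\[
 \|f\|^2=\sum_\m4^{|\m|}(\lambda)_\m[f_\m,f_\m].
\]
\end{proposition}

\begin{proof}
The Taylor series converges uniformly on each orbit $Uz$, and $f_\m(uz)=[f_\m\circ u,K^\m(\cdot,z)]$. So the Schur orthogonality relations give
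\[
 \int_U|f(uz)|^2\td u=\sum_\m\frac{[f_\m,f_\m]}{d_\m}K^\m(z,z).
\]
Put $z=x^{1/2}$, so that $K^\m(z,z)=K^\m(x,e)$, and integrate with Lemma \ref{lem:moments}.
\end{proof}

In particular polynomials have finite norm, so $\cF_\lambda$ is defined.

\begin{theorem}\label{thm:fock}
We have $\cF_\lambda=\{f\in\cE_\lambda:\|f\|<\infty\}$. This Hilbert space has the reproducing kernel $\cI_\lambda(\frac z2,\frac w2)$.
\end{theorem}

\begin{proof}
For $\m\in M$ give $\cP_\m$ the inner product $4^{|\m|}(\lambda)_\m[\cdot,\cdot]$. Its reproducing kernel is then $K^\m(\frac z2,\frac w2)/(\lambda)_\m$. Let $N$ be the Hilbert direct sum of these spaces. For $(f_\m)\in N$ the Cauchy--Schwarz inequality gives
\[
 \sum_{\m\in M}|f_\m(z)|\leq\|(f_\m)\|_N\;\cI_\lambda(\tfrac z2,\tfrac z2)^{1/2},\qquad z\in V_\CC.
\]
Applied to the tails of the series, this shows that $\sum f_\m$ converges locally uniformly to an entire function with components $f_\m$. By Proposition \ref{prop:parseval} and Lemma \ref{lem:vanish}, the map $(f_\m)\mapsto\sum f_\m|_{\cX_\lambda}$ is therefore an isometry of $N$ onto $\{f\in\cE_\lambda:\|f\|<\infty\}$. The finite sums are dense in $N$ and map onto $\cP(\cX_\lambda)$, so this space is $\cF_\lambda$. Point evaluations are continuous by the displayed inequality. The reproducing kernel is the sum of the kernels of the summands.
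\end{proof}

\section{The Segal--Bargmann transform}\label{sec:sb}

We now study the operator
\[
 \BB_\lambda=e^{-\frac12\tr}\circ\cH_\lambda\circ e^{-\tr}
\]
on exponential functions. For fixed $z$, Lemma \ref{lem:bound} bounds $|\cI_\lambda(z,x)|e^{-\tr(x)}$ by a multiple of $e^{-\frac12\tr(x)}$. Hence $\psi\mapsto\BB_\lambda\psi(z)$ is a continuous functional on $L^2(\cO_\lambda,\mu_\lambda)$, given by an absolutely convergent integral.

\subsection{Unitarity}

For $w\in V$ with $|w|<1$ put
\[
 \hat w=(e-w)(e+w)^{-1}=2(e+w)^{-1}-e\in\Omega.
\]
The map $w\mapsto\hat w$ is a diffeomorphism onto an open neighbourhood of $e$, and its inverse is given by the same formula. Define
\[
 \varphi_w=\Delta(e+w)^{-\lambda}\psi_{\hat w}\in L^2(\cO_\lambda,\mu_\lambda),\qquad\chi_w(z)=e^{\frac12(z|w)}.
\]
Lemma \ref{lem:hankel} with $y=e+\hat w=2(e+w)^{-1}$ says that
\begin{equation}\label{eq:coherent}
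 \BB_\lambda\varphi_w=\chi_w\qquad\text{on }\cX_\lambda.
\end{equation}
Let $S=\{w\in\Omega:|w|<1\}$.

\begin{proposition}\label{prop:gram}
For $v,w\in S$ we have $\chi_w\in\cF_\lambda$ and
\[
 \langle\chi_w,\chi_v\rangle_{\cF_\lambda}=\big(\Delta(v)\Delta(v^{-1}-w)\big)^{-\lambda}=\langle\varphi_w,\varphi_v\rangle_{L^2}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:gindikin} with $p=K^\m(\cdot,w)$ and $y=v^{-1}$, and sum over $\m$. By Lemma \ref{lem:bound} and \eqref{eq:cone}, the series under the integral is dominated by $e^{-(1-|w|)\tr(x)}$. Since $v^{-1}-w\in\Omega$, we get
\[
 \sum_\m(\lambda)_\m K^\m(v,w)=2^{-r\lambda}\Delta(v)^{-\lambda}\int_{\cO_\lambda}e^{-(x|v^{-1}-w)}\td\mu_\lambda(x)=\big(\Delta(v)\Delta(v^{-1}-w)\big)^{-\lambda}.
\]
The components of $\chi_w$ are $K^\m(\cdot,\frac w2)$. By Proposition \ref{prop:parseval} the left side is $\|\chi_w\|^2$ when $v=w$, so $\chi_w\in\cF_\lambda$. By the polarized form of that proposition, the left side equals $\langle\chi_w,\chi_v\rangle_{\cF_\lambda}$ for all $v,w\in S$.

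For the second equality put $a=e+w$ and $b=e+v^{-1}$. Then $\frac12(\hat w+\hat v)=a^{-1}-b^{-1}$ and $\Delta(e+v)=\Delta(v)\Delta(b)$. So \eqref{eq:gindikin} with $p=1$ gives
\[
 \langle\varphi_w,\varphi_v\rangle_{L^2}=\big(\Delta(v)\Delta(a)\Delta(b)\Delta(a^{-1}-b^{-1})\big)^{-\lambda}.
\]
Now use \eqref{eq:hua} and $b-a=v^{-1}-w$.
\end{proof}

\begin{theorem}\label{thm:unitary}
The operator $\BB_\lambda$ is unitary from $L^2(\cO_\lambda,\mu_\lambda)$ onto $\cF_\lambda$. It maps $W^\lambda$ onto $\cP(\cX_\lambda)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:unique} the functions $\varphi_w$, $w\in S$, span a dense subspace. By Proposition \ref{prop:gram} there is thus an isometry $J:L^2(\cO_\lambda,\mu_\lambda)\to\cF_\lambda$ with $J\varphi_w=\chi_w$ for $w\in S$. For $z\in\cX_\lambda$ the continuous functionals $\psi\mapsto J\psi(z)$ and $\psi\mapsto\BB_\lambda\psi(z)$ agree on these $\varphi_w$ by \eqref{eq:coherent}. Hence $J=\BB_\lambda$.

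Next take all derivatives of \eqref{eq:coherent} in $w$ at $w=0$, with $z$ fixed. The derivatives of $\chi_w$ span $\cP(\cX_\lambda)$. The family $\varphi_w$ differs from the family $\psi_y$ only by a non-vanishing factor and a change of parameter. So its derivatives at $w=0$ span the same space as those of $\psi_y$ at $y=e$, which is $W^\lambda$. Therefore $\BB_\lambda W^\lambda=\cP(\cX_\lambda)$. The range of the isometry $\BB_\lambda$ is closed and contains this dense subspace, so it is $\cF_\lambda$.
\end{proof}

\subsection{The action on the Fock space}

Let $\cD\subseteq C^\infty(\cO_\lambda)$ be the span of the functions $p\psi_y$, with $p$ a polynomial and $y\in\Omega$. It contains $W^\lambda$ and is stable under $\dpi(\fg_\CC)$ and under multiplication by $e^{-\tr}$. Since $p\psi_y=p(-\nabla_y)\psi_y$, Lemma \ref{lem:hankel} shows that $\cH_\lambda\cD\subseteq\cE_\lambda$.

\begin{proposition}\label{prop:intertwine}
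On $\cD$ we have $\BB_\lambda\circ\dpi(X)=\drho(X)\circ\BB_\lambda$ for all $X\in\fg_\CC$.
\end{proposition}

\begin{proof}
From Lemma \ref{lem:hankel}, \eqref{eq:grad} and \eqref{eq:symbol} we obtain
\[
 \cH_\lambda(x\psi_y)=-\nabla_y\cH_\lambda\psi_y=\big(P(y^{-1})z+\lambda y^{-1}\big)\cH_\lambda\psi_y=\cB_\lambda\cH_\lambda\psi_y.
\]
Using this and \eqref{eq:symbol} once more,
\[
 \cH_\lambda(\cB_\lambda\psi_y)=P(y)\cH_\lambda(x\psi_y)-\lambda y\,\cH_\lambda\psi_y=z\,\cH_\lambda\psi_y.
\]
Applying $p(-\nabla_y)$ gives $\cH_\lambda\circ x=\cB_\lambda\circ\cH_\lambda$ and $\cH_\lambda\circ\cB_\lambda=z\circ\cH_\lambda$ on all of $\cD$. In other words,
\[
 \cH_\lambda\circ\dpi(X)=\dpic(\sigma X)\circ\cH_\lambda
\]
holds for the generators $X=E_a$ and $X=F_a$, and hence for all $X\in\fg_\CC$. By this identity and \eqref{eq:conj}, the three factors of $\BB_\lambda$ implement the three factors of $C$ in \eqref{eq:factor}.
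\end{proof}

\begin{theorem}\label{thm:rep}
The module $(\drho,\cP(\cX_\lambda))$ is an irreducible $(\fg,\widetilde K)$-module and is infinitesimally unitary for the inner product of $\cF_\lambda$. It integrates to the irreducible unitary representation $\rho_\lambda(g)=\BB_\lambda\pi_\lambda(g)\BB_\lambda^{-1}$ of $\widetilde G$ on $\cF_\lambda$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:schr} and \ref{thm:unitary} the formula defines an irreducible unitary representation. Its $\widetilde K$-finite vectors form the irreducible, infinitesimally unitary module $\BB_\lambda W^\lambda=\cP(\cX_\lambda)$. By Proposition \ref{prop:intertwine}, $\fg$ acts on this module by $\drho$. The $\widetilde K$-finite vectors are analytic and dense, so $\drho$ determines $\rho_\lambda$.
\end{proof}

\begin{remark}
For $a\in V$ the complex conjugate elements $(a,\pm2iL(a),a)$ act under $\drho$ by $4i(a|\cB_\lambda)$ and $i(a|z)$. Hence $(a|\cB_\lambda)$ and $\frac14(a|z)$ are adjoint to each other on $\cP(\cX_\lambda)$. In \cite[Section 4.1]{Moe13} this relation is derived from the differential equation for $\omega_\lambda$ and is the starting point. Here it is a consequence.
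\end{remark}

\subsection{The associated variety}

We use the Killing form to view $S(\fg_\CC)$ as the algebra of polynomial functions on $\fg_\CC$. The associated variety of a $(\fg,\widetilde K)$-module is the zero set of the annihilator in $S(\fg_\CC)$ of its graded module, taken for any good filtration \cite{Vog91}.

\begin{proposition}\label{prop:ass}
We have $\Ass(\rho_\lambda)=\overline{\cO_k^{K_\CC}}$.
\end{proposition}

\begin{proof}
Filter $\cP(\cX_\lambda)$ by degree. Since $\cX_\lambda$ is a cone, the graded module is $\cP(\cX_\lambda)$ again. The three terms of $\dpic(u,T,v)$ change degrees by $1$, $0$ and $-1$. So $X=C^{-1}(u,T,v)$ acts on the graded module as multiplication by $i(u|z)$. In particular the function $1$ generates the graded module, and the filtration is good.

For a fixed constant $c\neq0$, the number $i(u|z)$ is the Killing pairing of $X$ with $C^{-1}F_{cz}$. Hence $q\in S(\fg_\CC)$ acts as multiplication by $q(C^{-1}F_{cz})$. By \eqref{eq:orbit} the annihilator is the vanishing ideal of $\cO_k^{K_\CC}$. Its zero set is the Zariski closure of this orbit. For an orbit of a complex algebraic group, that is the ordinary closure.
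\end{proof}

This completes the proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\section{The unitary inversion operator}\label{sec:inv}

The same exponentials determine the operator
\[
 \cU_\lambda=e^{-i\pi r\lambda/2}\,\pi_\lambda\big(\exp\tfrac\pi2(e,0,-e)\big).
\]
Let $\cJ_\lambda(z,w)=\cI_\lambda(-z,w)$ be the $J$-Bessel function. It satisfies $\overline{\cJ_\lambda(z,w)}=\cJ_\lambda(w,z)$.

\begin{corollary}\label{cor:inv}
If $\psi\in L^2(\cO_\lambda,\mu_\lambda)$ has bounded support, then
\[
 \cU_\lambda\psi(x)=2^{-r\lambda}\int_{\cO_\lambda}\cJ_\lambda(x,\xi)\psi(\xi)\td\mu_\lambda(\xi).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:cayley} the operator $\drho(e,0,-e)$ acts on homogeneous polynomials of degree $j$ by the scalar $i(2j+r\lambda)$. Hence $\BB_\lambda\cU_\lambda\BB_\lambda^{-1}f(z)=f(-z)$. So $\cU_\lambda$ is self-adjoint, and $\cU_\lambda\varphi_w=\varphi_{-w}$ by \eqref{eq:coherent}. For $y=\hat w$ we have $\widehat{-w}=y^{-1}$ and $\Delta(y)=\Delta(e-w)/\Delta(e+w)$. With Lemma \ref{lem:hankel} this gives
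\[
 \cU_\lambda\psi_y(x)=\Delta(y)^{-\lambda}\psi_{y^{-1}}(x)=2^{-r\lambda}\cH_\lambda\psi_y(-x).
\]
Thus the formula holds for $\psi_y$ when $y$ is near $e$.

Now let $\psi$ have bounded support, and let $\psi'$ be the right side of the formula. By Lemma \ref{lem:bound} we have $\psi'(x)=O(e^{\varepsilon|x|})$ for every $\varepsilon>0$. For $y$ near $e$, Fubini's theorem gives
\[
 \int_{\cO_\lambda}\psi'\psi_y\td\mu_\lambda=\langle\psi,\cU_\lambda\psi_y\rangle_{L^2}=\langle\cU_\lambda\psi,\psi_y\rangle_{L^2}.
\]
Lemma \ref{lem:unique} shows that $\psi'=\cU_\lambda\psi$.
\end{proof}

\end{document}
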